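# On the $\mathbb L_p$-error of monotonicity constrained estimators of an arbitrary monotone function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grenander-type estimators of a monotone function $\lambda$ on $[0,1]$ are known to have an asymptotically Gaussian $\mathbb L_p$-error when $1\le p<5/2$ and $\lambda$ has a Hölder derivative that is bounded away from zero. We remove these conditions on $\lambda$. For every $p\ge1$ we find the order of the fluctuations of the error. In the random censorship, Poisson process, regression and density models, we determine exactly which monotone functions give a Gaussian limit. The criterion involves the flat intervals of $\lambda$ when $p<2$ and its jumps when $2<p<5/2$. It always holds when $p=2$ and never when $p\ge5/2$. We also show that the known formula for the asymptotic variance is valid for every monotone function when $1<p<5/2$.

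## 1. Introduction

Monotone densities, regression means and failure rates are commonly estimated by the slope $\hat\lambda_n$ of the concave or convex envelope of an estimator of their primitive. This paper concerns the limit law of

$$\mathcal J_n=\int_0^1|\hat\lambda_n(t)-\lambda(t)|^p\,dt,\qquad p\ge1.$$

For $p=1$, asymptotic normality is due to Groeneboom, Hooghiemstra and Lopuhaä [8] for densities and to Durot [3] for regression. Kulikov and Lopuhaä [11] treat densities for $p<5/2$. Durot [4] covers that range in a general model, assuming that $\lambda'$ is bounded away from zero and Hölder of order greater than $3/4$. The extensions to the Hellinger loss [12] and the Cox model [6] keep these assumptions; see [5] for a survey.

Less is known for other functions. Groeneboom and Pyke [9] obtain a Gaussian limit for $p=2$ at the uniform density. Goldstein, Nourdin and Peccati [7] and Han, Sen and Shen [10] give normal approximations for related quadratic statistics in the Gaussian sequence model.

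Here $\lambda$ may have flat parts, jumps, a singular component or a vanishing derivative. Theorem 1 gives the criterion for normality in a general model. Theorem 2 extends the main theorem of [4], with the same variance, to nonsmooth functions. Theorem 3 shows that the criterion is necessary and sufficient in the four models of [4].

Section 2 states the general results and Section 3 the applications. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 proves Theorem 3.

## 2. Main results

Let $\lambda:[0,1]\to\mathbb R$ be nonincreasing; the other case is symmetric. Without loss of generality, $\lambda$ is continuous at 0 and 1. Let $\Lambda(t)=\int_0^t\lambda$, let $\Lambda_n$ be a cadlag estimator of $\Lambda$, and put $M_n=\Lambda_n-\Lambda$. The estimator $\hat\lambda_n$ is the left-hand slope of the least concave majorant of $\Lambda_n$.

Let $I_1,I_2,\dots$ be the maximal open intervals on which $\lambda$ is constant, and let $\Delta_1,\Delta_2,\dots$ be the sizes of its jumps.

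**Definition 1.** We call $\lambda$ *$p$-exceptional* in the following cases, and in no other:

- $p=1$ and $\lambda$ is not strictly decreasing;
- $1<p<2$, $\sum_j|I_j|=1$ and $\sum_j|I_j|^{2-p}<\infty$;
- $2<p<5/2$, $\sum_j\Delta_j=\lambda(0)-\lambda(1)$ and $\sum_j\Delta_j^{2p-4}<\infty$;
- $p\ge5/2$.

We need a local scale, similar to the adaptive rate of Cator [2]. Extend $\lambda$ by $a^+=\lambda(0)+1$ on $(-\infty,0)$ and by $a^-=\lambda(1)-1$ on $(1,\infty)$. The measure $\nu=-d\lambda$ has mass $D=a^+-a^-$ and unit atoms at 0 and 1. For $t\in[0,1]$ set

$$h(t)=\inf\{\ell>0:\ n\ell\,\nu([t-\ell,t+\ell])^2\ge1\},\qquad r(t)=(nh(t))^{-1/2},\qquad s_n^2=\frac1n\int_0^1r(t)^{2p-2}\,dt.$$

Both $h$ and $r$ depend on $n$. For a function $z$ on $[0,1]$, let $\operatorname{osc}(z;I)$ be its oscillation on $I\cap[0,1]$, and put

$$\omega(z;t)=\sup_{\ell\ge h(t)}\ell^{-1}\operatorname{osc}(z;[t-\ell,t+\ell]).$$

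Let $L$ be an increasing bi-Lipschitz function on $[0,1]$ with $L(0)=0$, and let $W$ be a standard Brownian motion. Let $B(x)=W(x)-\zeta x$, where either $\zeta=0$, or $\zeta=W(1)$ and $L(1)\le1$. Put $Z=n^{-1/2}W\circ L$ and $Z^B=n^{-1/2}B\circ L$. Our assumptions are the following.

**(B1)** $\sup_{0<t<1}|\hat\lambda_n(t)|=O_{\mathbb P}(1)$.

**(B2)** There are $\theta\in(1/2,1]$ and versions of $M_n$ and $W$ such that $R_n=M_n-Z^B$ satisfies

$$\sup_{t\in[0,1]}\frac{\omega(R_n;t)}{r(t)\,(r(t)\vee n^{-1/3})^{\theta}}=O_{\mathbb P}(1).\tag{1}$$

Assumption (B1) is (A3) of [4], and (B2) is a local form of the embedding (A4) used there. Both hold for every monotone $\lambda$ in the models of Section 3.

For cadlag $z$, let $\lambda^z$ be the left-hand slope of the least concave majorant of $\Lambda+z$ on $[0,1]$. Define

$$e^z=\big((\lambda^z\wedge a^+)\vee a^-\big)-\lambda,\qquad J(z)=\int_0^1|e^z|^p,\qquad b_n=\mathbb EJ(Z).$$

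Thus $b_n$ is the risk of a truncated estimator in white noise. We say that $\mathcal J_n$ is *asymptotically normal* if some nonrandom affine normalization of it converges in law to $\mathcal N(0,1)$.

**Theorem 1.** *Assume* (B1) *and* (B2), *and let $p\ge1$. Then $\mathcal J_n-b_n=O_{\mathbb P}(s_n)$. Moreover:*

(i) *If $\lambda$ is not $p$-exceptional, there are constants $\tau_n\asymp s_n$ such that $(\mathcal J_n-b_n)/\tau_n\to\mathcal N(0,1)$ in law.*

(ii) *If $\lambda$ is $p$-exceptional and $p<2$, then $s_n\asymp n^{-p/2}$ and no subsequence of $\mathcal J_n$ is asymptotically normal.*

(iii) *If $\lambda$ is $p$-exceptional and $p>2$, then $s_n\asymp1/n$.*

In case (iii), individual observations affect the limit, and we prove nonnormality model by model in Theorem 3.

To state the next result, let $X(a)=\arg\max_u\{W(u)-(u-a)^2\}$ with $W$ two-sided, and let $k_p=\int_0^\infty\operatorname{cov}(|X(0)|^p,|X(a)-a|^p)\,da$. With $\lambda'$ and $L'$ the almost everywhere derivatives, put

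$$m_p=\mathbb E|X(0)|^p\int_0^1|4\lambda'L'|^{p/3},\qquad \sigma_p^2=8k_p\int_0^1|4\lambda'L'|^{2(p-1)/3}L'.$$

**Theorem 2.** *Assume* (B1) *and* (B2). *Let $1<p<5/2$, or let $p=1$ and $\lambda'\ne0$ almost everywhere. Then $n^{p/3}b_n\to m_p$ and*

$$n^{1/6}\big(n^{p/3}\mathcal J_n-n^{p/3}b_n\big)\to\mathcal N(0,\sigma_p^2)\quad\text{in law}.\tag{2}$$

*If $\lambda$ is Lipschitz,* (B2) *may be replaced by the following two conditions: $\sup|R_n|=O_{\mathbb P}(n^{1/q-1})$ for some $q>6$, and*

$$\mathbb E\sup_{x/2\le|u-t|\le x}(M_n(u)-M_n(t))^2\le Cx/n\qquad\text{for }x>0,\ t\in\{0,1\}.\tag{3}$$

Theorem 2 of [4] proves (2) with $m_p$ in place of $n^{p/3}b_n$. It assumes (B1), (3), an embedding with $q>12$ and $L''$ bounded, and the conditions on $\lambda'$ recalled in Section 1. Under those assumptions both theorems apply, so $n^{p/3}b_n=m_p+o(n^{-1/6})$. For a general $\lambda$ we claim no rate for the convergence of $n^{p/3}b_n$. Nor do we claim that $q>6$ is optimal.

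The earlier proofs approximate the inverse of $\hat\lambda_n$ by the maximizer of a Brownian motion with parabolic drift, which requires smoothness. We use the Clark–Ocone formula instead. This is related in spirit to the Gaussian calculus in [7, 10]. The variance is bounded below by local modifications of the noise, a device familiar in geometric probability [1].

## 3. Applications

We consider the four models of [4]. Except in regression, we assume $\inf_{[0,1]}\lambda>0$.

**3.1. The random censorship model.** We observe $n$ i.i.d. failure times with failure rate $\lambda$, subject to independent i.i.d. right censoring, and $\Lambda_n$ is the Nelson–Aalen estimator. Let $y(t)$ be the probability that a subject is at risk at time $t$, and assume $y(1)>0$. Here $\zeta=0$ and $L(t)=\int_0^t\lambda/y$.

**3.2. The Poisson process model.** Here $\Lambda_n$ is the average of $n$ independent Poisson processes with intensity $\lambda$. We take $\zeta=0$ and $L=\Lambda$.

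**3.3. The regression model.** Here $\Lambda_n(t)=n^{-1}\sum_{i\le nt}(\lambda(i/n)+\varepsilon_{i,n})$. The errors are independent and centered, with $\sup_{i,n}\mathbb E|\varepsilon_{i,n}|^q<\infty$ for some $q>6$. Their variances are $\sigma^2(i/n)$, where $\sigma^2$ is positive and Lipschitz. We take $\zeta=0$ and $L(t)=\int_0^t\sigma^2$.

**3.4. The density model.** Here $\Lambda_n$ is the empirical distribution function of an $n$-sample from the density $\lambda$. We take $\zeta=W(1)$ and $L=\Lambda$.

**Theorem 3.** *In each of these models,* (B1) *and* (B2) *hold. For every $p\ge1$, $\mathcal J_n$ is asymptotically normal if and only if $\lambda$ is not $p$-exceptional.*

Some examples follow.

| $\lambda$ | $\mathcal J_n$ is asymptotically normal exactly when |
|---|---|
| continuous and strictly decreasing | $1\le p<5/2$ |
| Lipschitz and nonconstant, with a flat interval | $1<p<5/2$ |
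| $3/2$ minus the Cantor function | $2-\log2/\log3\le p<5/2$ |
| a step function with finitely many steps | $p=2$ |

## 4. Proof of Theorem 1

Throughout, $n\ge2$, and $c,C$ are positive constants that do not depend on $n$ or $t$. The function $h$ is 1-Lipschitz, and

$$\frac1{nD^2}\le h(t)\le\big(t\wedge(1-t)\big)\vee\frac1n,\qquad \nu((t-h,t+h))\le r(t)\le\nu([t-h,t+h]),\tag{4}$$

where $h=h(t)$. As $n\to\infty$, $h$ decreases to $\operatorname{dist}(\cdot,S)$, where $S$ is the support of $\nu$. Put

$$\mu(dt)=\frac{dt}{h(t)},\qquad V_n=n^2s_n^2=\int_0^1r^{2p-4}\,d\mu,\qquad \rho(Q)=(n|Q|)^{-1/2}$$

for an interval $Q$. Since $r\ge1$ on $[0,1/n]$, we have $V_n\ge1$.

**Lemma 1.** (a) $\int r\,d\mu=n\int_0^1r^3\le C$.

(b) *If $\lambda$ is not $p$-exceptional, then $V_n\to\infty$ and $\sup r^{2p-4}=o(V_n)$.*

(c) *If $\lambda$ is $p$-exceptional and $p<2$, then $V_n\asymp n^{2-p}$, $\sup_Sr^{2p-4}=o(V_n)$, and $\operatorname{dist}(\cdot,S)^{1-p}$ is integrable on $[0,1]\setminus S$.*

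(d) *If $\lambda$ is $p$-exceptional and $p>2$, then $V_n\le C$.*

*Proof.* Call a half-open dyadic interval $Q$ heavy if $|Q|\le2$ and $\nu(Q)\ge\rho(Q)/2$. By (4), every $t$ lies within distance $h(t)$ of a heavy interval with length in $(2h(t),4h(t)]$. Every heavy interval contains a minimal one, and $\rho$ decreases geometrically along the ancestors of an interval. So for $\alpha>0$,

$$\int r^\alpha d\mu\le C\sum_{Q\text{ heavy}}\rho(Q)^\alpha\le C\sum_{Q\text{ minimal heavy}}\nu(Q)^\alpha.$$

Minimal heavy intervals are disjoint. The last sum is therefore bounded if $\alpha\ge1$. If $\alpha<1$ and $\nu$ is purely atomic, it is at most $2+\sum\Delta_j^\alpha$. This proves (a) and (d).

For $p<2$ we have $V_n=n^{2-p}\int h^{1-p}$ and $r^{2p-4}=n^{2-p}h^{2-p}$. By Dini's theorem, $h\to0$ uniformly on $S$. For $1<p<2$, $\int h^{1-p}$ increases to $\int\operatorname{dist}(\cdot,S)^{1-p}$, which is finite exactly when $\lambda$ is $p$-exceptional. This proves (c), and (b) for $p<2$.

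For $p\ge2$, since $r\le D$, it remains to show that $V_n\to\infty$. If $p=2$, (4) gives $V_n\ge\log(n/2)$. If $\alpha=2p-4\in(0,1)$, then (4), Fubini's theorem and the Lipschitz property of $h$ give

$$V_n\ge\int r(t)^{\alpha-1}\nu\big((t-h(t),t+h(t))\big)\,\mu(dt)\ge c\int r(x)^{\alpha-1}\nu(dx).$$

By (4), $r(x)\to\nu(\{x\})$ for $x\in S$. Fatou's lemma shows that $V_n\to\infty$ if $\nu$ has a continuous part or $\sum\Delta_j^\alpha=\infty$. □

We recall some elementary facts. Let $Y=\Lambda+z$, and let $t\in(0,1)$ be a continuity point of $z$. Then

$$\lambda^z(t)=\inf_{u<t}\sup_{v\ge t}\frac{Y(v)-Y(u)}{v-u}=\sup_{v\ge t}\inf_{u<t}\frac{Y(v)-Y(u)}{v-u}.\tag{5}$$

Taking $u=t-h(t)$ or $v=t+h(t)$, or using the truncation if that point is outside $[0,1]$, we get

$$|e^z(t)|\le r(t)+\omega(z;t).\tag{6}$$

Let $\Sigma_+(a)$ and $\Sigma_-(a)$ be the suprema of $Y(x)-Y(t)-a(x-t)$ over $x\ge t$ and over $x\le t$. If $\lambda^z(t)>a$, then $\Sigma_+(a)\ge\Sigma_-(a)$. If $\lambda^z(t)<a$, the reverse inequality holds. The law of the maximum of a drifted Brownian motion gives

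$$\mathbb P\Big(\sup_{0\le x\le T}\{W(x)-ax\}\le y\Big)\le Cy(a+T^{-1/2}),\qquad a,y\ge0.\tag{7}$$

We often work *in units $\ell$ at $t$*. This means that time is measured from $t$ in multiples of $\ell$, slopes from $\lambda(t)$ in multiples of $(n\ell)^{-1/2}$, and paths from their value at $t$ in multiples of $(\ell/n)^{1/2}$. In these units $Z$ is a two-sided Brownian motion run at a rate in $[c,C]$.

Let $z$ be continuous. The *block* of $t$ is the maximal interval containing $t$ on which the majorant is affine with slope $\lambda^z(t)$. Put $\psi(x)=p\operatorname{sgn}(x)|x|^{p-1}$. Define $G(t;z)$ as the average of $\psi(e^z)$ over the block of $t$ if $a^-<\lambda^z(t)<a^+$, and as 0 otherwise. Write $G(t)=G(t;Z)$ and $H(t)=\mathbb E[G(t)\mid Z(s),s\le t]$.

**Lemma 2.** *For Lipschitz $f$, almost surely,*

$$J(Z+f)-J(Z)=\int_0^1\!\!\int_0^1G(t;Z+yf)f'(t)\,dt\,dy,\qquad J(Z)-b_n=\int_0^1H\,dZ.\tag{8}$$

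*Moreover, $\mathbb E\int G^2\le Cns_n^2$. If $p<5/2$, then $\|G(t)\|_m\le C_mr(t)^{p-1}$ for every $m\ge1$.*

*Proof.* Fix $t$. For each $a$, the variables $\Sigma_+(a)$ and $\Sigma_-(a)$ are independent and have no atoms. Almost surely they are positive for all $a$, so they are equal at $a=\lambda^Z(t)$. Hence $\lambda^Z(t)$ has no atoms.

Given the path to the right of $t$, only countably many $a$ have more than one maximizer on that side. For each of these, $\Sigma_-(a)=\Sigma_+(a)$ has conditional probability zero. The same holds on the left. Thus, almost surely, $Y(x)-\lambda^Z(t)x$ has exactly two maximizers $u<t<v$.

By (5), $|\lambda^{Z+yf}(t)-\lambda^Z(t)|\le|y|\,\|f'\|_\infty$. So the endpoints $u_y,v_y$ of the block for $Z+yf$ tend to $u,v$ as $y\to0$. Their maximizing property gives

$$y\,\frac{f(v)-f(u_y)}{v-u_y}\le\lambda^{Z+yf}(t)-\lambda^Z(t)\le y\,\frac{f(v_y)-f(u)}{v_y-u}.$$

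By dominated convergence, the Lipschitz function $y\mapsto J(Z+yf)$ has derivative $\int Gf'$ at 0. The Cameron–Martin theorem transfers this to every $y$, which gives the first identity. It also gives the integration by parts formula that identifies the bounded process $G$ as the Malliavin derivative of $J$ with respect to $Z$. The second identity is then the Clark–Ocone formula [13, Proposition 1.3.14].

Let $[z]_\ell$ be the Hölder constant of order $1/3$ of $z$ on $[t-\ell,t+\ell]\cap[0,1]$, and put

$$\xi(z;t)=1+r(t)^{-1}\sup_{\ell\ge h(t)}\ell^{-2/3}[z]_\ell.$$

By scaling and summation over dyadic $\ell$, $\xi(Z;t)$ has uniformly bounded moments of all orders. By (6), $|e^z(t)|\le Cr(t)\xi(z;t)$. Jensen's inequality on each block now gives $\mathbb E\int G^2\le C\int r^{2p-2}$.

Suppose that the slope on the block $[u,v]$ of $t$ is not truncated, and put $\ell=v-u$. If $\ell<h(t)$, then $|e^z|\le|e^z(t)|+r(t)$ on the block. In any case $e^z$ is nondecreasing on the block and $u,v$ are maximizers, so

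$$\frac{z(s)-z(u)}{s-u}\le e^z(s)\le\frac{z(v)-z(s)}{v-s},\qquad u<s<v.$$

Hence $|e^z(s)|\le[z]_\ell\,((s-u)\wedge(v-s))^{-2/3}$. If $p<5/2$, the $(p-1)$th power of this bound is integrable. In both cases we obtain

$$|G(t;z)|\le C\,(r(t)\xi(z;t))^{p-1}.\qquad\square\tag{9}$$

**Lemma 3.** *Let $p<5/2$, and let $E\subset[0,1]$ be a Borel set with $\sup_Er^{2p-4}=o(V_n)$. If the nonrandom functions $\chi_n$ are bounded in $\mathbb L_2$, then*

$$\operatorname{var}\int_EH^2\,dL=o(n^2s_n^4),\qquad \operatorname{var}\int_EG\chi_n\,dL+\operatorname{var}\int_EH\chi_n\,dL=o(ns_n^2).$$

*Proof.* Below, $\epsilon_K$ denotes numbers that do not depend on $n$ or $t$ and tend to 0 as $K\to\infty$.

We first show that $\lambda^Z$ is constant on $[t,t+2Kh(t)]\subset(0,1)$ with probability at most $\epsilon_K$. Work in units $h(t)$ at $t$, with $K\ge8$, and put $a=\lambda(K)+K^{-1/3}$. Taking $u=K$ in (5) gives $\lambda^Z(2K)\le\lambda(K)+O_{\mathbb P}(K^{-1/2})$. By (4), $\lambda\ge\lambda(K)+1$ to the left of $-1$. Therefore

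$$\Sigma_-(a)\le\sup_{x\le0}\{Z(x)+1-|x|/2\},\qquad \Sigma_+(a)\ge\sup_{0\le x\le K}\{Z(x)-K^{-1/3}x\}.$$

The first bound is tight, and by (7) the second tends to infinity in probability. So $\lambda^Z(0)\ge a>\lambda^Z(2K)$ with probability at least $1-\epsilon_K$. Intervals to the left of $t$ are handled in the same way.

An interval $Q$ with $\mu(Q)\ge K$ contains a point $x$ with $Kh(x)\le|Q|$. So $\lambda^Z$ is constant on $Q$ with probability at most $\epsilon_K$. Consequently, except with probability $\epsilon_K$, the block of $t$ lies within $\mu$-distance $K$ of $t$. On that event, $G(t)$ can be computed from the increments of $Z$ in this neighborhood.

By Lemma 2, $G(t)$ is thus within $\epsilon_Kr(t)^{p-1}$ in $\mathbb L_4$ of a function of these increments. By independence of increments, the same is true of $H(t)$. It follows that the covariances at $(s,t)$ of $G/r^{p-1}$, of $H/r^{p-1}$ and of $H^2/r^{2p-2}$ are bounded in absolute value by

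$$k(s,t)=\epsilon_K+C\,\mathbb 1\{\mu([s\wedge t,s\vee t])\le2K\}.$$

The integral of $r^{2p-2}$ over the points of $E$ within $\mu$-distance $2K$ of $t$ is at most $4Kn^{-1}\sup_Er^{2p-4}=o(ns_n^2)$. Hence

$$\iint_{E^2}r(s)^{2p-2}r(t)^{2p-2}(k+k^2)\,ds\,dt\le(C\epsilon_K+o(1))\,n^2s_n^4.$$

This proves the first claim. The second follows by the Cauchy–Schwarz inequality on $E^2$. □

**Lemma 4.** *Let $\kappa\in(0,1)$, $0<\epsilon\le A$ and $t\in[1/n,1-1/n]$. There is a random variable $\Theta$ with $\mathbb E\Theta\le C_{A,\kappa}\,\epsilon^\kappa$ such that*

$$\big||e^{Z^B+R}(t)|^p-|e^{Z^B}(t)|^p\big|\le\Theta\,r(t)^p$$

*for all cadlag $R$ that are continuous at $t$ and satisfy $\omega(R;t)\le\epsilon r(t)$.*

*Proof.* Work in units $h(t)$ at $t$. The window $[-1/2,1/2]$ lies in the observation interval, and $|\lambda|\le1$ on it. Let $\check\lambda^z$ be the slope at 0 of the majorant computed on this window.

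Split the supremum in (5) at $v=1/2$. In the part with $v\le1/2$, interchange supremum and infimum, and split the infimum at $u=-1/2$. Adding $R$ changes the slope of any chord over 0 of length at least $1/2$ by at most $2\epsilon$. Therefore

$$|\lambda^{Z^B+R}(0)-\lambda^{Z^B}(0)|\le2\epsilon+|\check\lambda^{Z^B+R}-\check\lambda^{Z^B}|.$$

Both window slopes and both truncated errors are bounded by $C\xi'$, where $\xi'=\xi(Z;t)+|\zeta|$. Let $F(a)=\Sigma_+(a)-\Sigma_-(a)$ be computed from $Z^B$ on the window. If $a$ lies strictly between the two window slopes, then $|F(a)|\le\epsilon$. We may thus take

$$\Theta=C\,\xi'^{\,p-1}\Big(\epsilon+\int\mathbb 1\{|F(a)|\le\epsilon,\ |a|\le C\xi'\}\,da\Big).$$

By Hölder's inequality, it suffices to show that $\mathbb P(|F(a)|\le\epsilon)\le C\epsilon$ uniformly in $a$.

The window has original length at most $1/2$, so on it the increments of $Z^B$ have a bounded density with respect to those of $Z$. We may therefore assume $\zeta=0$. By symmetry we may also assume $a\le0$.

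Given $\Sigma_-(a)$, we must bound the probability that $\Sigma_+(a)\in[y,y+2\epsilon]$ for a fixed $y$. The supremum over $[1/4,1/2]$ has a bounded density, being $Z(1/4)$ plus an independent variable. If instead the maximum is attained in $[0,1/4]$, the path reaches $y\vee0$ by time $1/4$ and gains at most $2\epsilon$ during the next $1/4$ time units. Its drift is at least $-1$, so by the strong Markov property and (7) this has probability at most $C\epsilon$. □

We now prove the theorem.

• *Step 1.* We replace $M_n$ by $Z^B$. For $0<\eta\le1$, let $\mathcal J_n^\eta$ be the error of $\hat\lambda_n$ truncated to $[a^-,\lambda(0)+\eta]$. In particular $\mathcal J_n^1=J(M_n)$.

Fix $K\ge1$ such that, almost surely, no $M_n$ jumps at $K/n$ or $1-K/n$. At these two points, $r=K^{-1/2}$ for large $n$, and $\omega(M_n;\cdot)=O_{\mathbb P}(K^{-1/2})$ by (B2). By (6) and monotonicity, if $K$ is large then with high probability there is no truncation between them. So (B1) gives

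$$0\le\mathcal J_n-\mathcal J_n^\eta=O_{\mathbb P}(1/n).\tag{10}$$

Put $\bar r=r\vee n^{-1/3}$, and choose $\kappa<1$ with $\vartheta=\kappa\theta>1/2$. On the event that the supremum in (1) is at most a given constant, apply Lemma 4 and integrate over $t$. This yields

$$n\,|J(M_n)-J(Z^B)|=O_{\mathbb P}\Big(1+\int r^{p-2}\bar r^{\,\vartheta}\,d\mu\Big).$$

We have $\mu\{r\le n^{-1/3}\}\le n^{1/3}$, so $\int\bar r\,d\mu\le C$ by Lemma 1(a). Fix $\delta>0$. The set $\{r>\delta\}$ contributes at most $C_\delta$ to the integral above. By the Cauchy–Schwarz inequality, its complement contributes at most $C\delta^{\vartheta-1/2}V_n^{1/2}$ for large $n$. Hence

$$\mathcal J_n-J(Z^B)=O_{\mathbb P}(s_n),\qquad\text{and}\qquad\mathcal J_n-J(Z^B)=o_{\mathbb P}(s_n)\ \text{ if }V_n\to\infty.\tag{11}$$

• *Step 2.* We prove that, for $p<5/2$,

$$\inf_{\beta\in\mathbb R}\operatorname{var}(J(Z)-\beta\zeta)\ge cs_n^2.\tag{12}$$

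We first construct a constant $d\in(0,1/48]$ and disjoint open intervals $Q\subset[0,1]$ with the following properties:

- $\nu(Q)\le\rho(Q)$ for each $Q$, and $\sum_Q\rho(Q)^{2p-4}\ge cV_n$.
- For each $t\in Q$ there is $a_0\in[-1,1]$, with $a_0=0$ if $p=1$, such that in units $|Q|$ at $t$,

$$\lambda(-12)\ge a_0+3d,\qquad\lambda(12)\le a_0-3d.\tag{13}$$

If $p>1$, partition $[0,1]$ into intervals of $\mu$-mass in $[1/8,1/4]$. Since $h$ is 1-Lipschitz, $h(t)/11\le|Q|\le h(t)/3$ for $t\in Q$. So $\rho(Q)/4\le r(t)\le\rho(Q)$. By (4), $\nu(Q)\le\rho(Q)$, and $\lambda$ drops by at least $\rho(Q)/8$ within distance $12|Q|$ on one side of $t$. Take $a_0=\pm1/16$ accordingly.

If $p=1$, put $x_0=0$ and

$$x_{k+1}=\sup\{x\le1:\ n(x-x_k)\,\nu((x_k,x))^2\le1\}.$$

Each interval $Q=(x_k,x_{k+1})$ satisfies $\nu(Q)\le\rho(Q)$. Its closure has mass at least $\rho(Q)$ or contains the atom at 1. Keep the intervals that have no neighbor more than four times longer. They have total length at least $1/2$ and satisfy $\rho(Q)\le2D$. On each side of a kept interval, the neighbor or the boundary atom supplies a drop of at least $\rho(Q)/(2D)$. This proves (13).

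Fix $Q$ and split it into $1/(4\delta)$ equal parts, where $\delta$ is a small constant. One of the open parts has $\nu$-mass at most $4\delta\rho(Q)$. In units $|Q|$ at its midpoint, this part is $(-2\delta,2\delta)$, and $|\lambda|\le4\delta$ on it.

For $T\ge1$, define a Lipschitz function $f$ as follows. Its derivative vanishes outside $(-2\delta,2\delta)$, and $\Lambda+f$ has slopes $a_0+T$, $a_0$ and $a_0-T$ on $(-2\delta,-\delta)$, $(-\delta,\delta)$ and $(\delta,2\delta)$. Put $g(x)=d(\delta-2|x|)_+$. Let $U_0(a)$ and $U_1(a)$ be the greatest maximizers of $Y(x)-ax$ for $Y=\Lambda+Z+f$ and for $Y=\Lambda+Z+f+g$. Consider the events

$$E_0=\{|Z|\le\eta\text{ on }[-2\delta,2\delta]\},\qquad E_1=\{|Z(x)-Z(\pm2\delta)|\le\sqrt T+d|x|\text{ for }\pm x\ge2\delta\}.$$

Then $\mathbb P(E_0)\ge c_\eta>0$ and $\mathbb P(E_1^c)\le Ce^{-c\sqrt T}$.

Let $T$ be large, and work on $E_0\cap E_1$. By (13), all maximizers for $|a-a_0|\le2d$ lie in $[-2\delta,2\delta]$. Indeed, either path loses at least $T\delta-C$ between 0 and $\pm2\delta$, and regains at most $C+\sqrt T$ beyond. As $\eta\to0$, uniformly in $T$, these maximizers approach their noiseless values:

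- $U_0(a)\to-\delta\operatorname{sgn}(a-a_0)$ for $0<|a-a_0|\le2d$;
- $U_1(a)$ has the same limit for $d<|a-a_0|\le2d$;
- $U_1(a)\to0$ for $|a-a_0|<d$.

For small $\eta$, monotonicity in $a$ then shows that the maximizers for $|a-a_0|\ge2d$ lie outside the support of $g$. So $U_0(a)=U_1(a)$ for such $a$. By Fubini's theorem, in units of $|Q|\rho(Q)^p$,

$$J(Z+f+g)-J(Z+f)=\int_{a_0-2d}^{a_0+2d}\!\int_{U_0(a)}^{U_1(a)}\psi(a-\lambda(s))\,ds\,da.$$

As $\eta\to0$, this equals

$$\delta\big(|a_0+d|^p+|a_0-d|^p-2|a_0|^p+O(\delta)\big)+o(1).$$

It is at least some $c>0$ once $\delta$ and then $\eta$ are fixed small enough. This uses strict convexity if $p>1$, and $a_0=0$ if $p=1$.

By (8) and (9), the same difference has $\mathbb L_2$-norm at most $CT^{p-1}$. The contribution of $E_1^c$ is therefore negligible if we now fix $T$ large enough. In the original units,

$$\mathbb E\big[(J(Z+f+g)-J(Z+f))\mathbb 1_{E_0}\big]\ge c\,\rho(Q)^{p-2}/n.$$

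By the Cameron–Martin formula, the left side is $\mathbb E[J(Z)\Xi_Q]$, where $\Xi_Q$ is a function of the increments of $Z$ in $Q$ with $\|\Xi_Q\|_2\le C$. The same formula, applied to 1 and to $\zeta$ in place of $J$, gives $\mathbb E\Xi_Q=0$ and $\mathbb E[\zeta\Xi_Q]=0$, because $\int g'=0$. The variables $\Xi_Q$ are independent, so Bessel's inequality gives (12).

• *Step 3.* We prove the first assertion, (i) and (iii). By Lemma 2,

$$J(Z^B)-b_n=\int_0^1H\,dZ-\int_0^\zeta\Gamma(y)\,dy,\qquad\Gamma(y)=n^{-1/2}\int_0^1G(t;Z-yn^{-1/2}L)\,dL(t).\tag{14}$$

The law of $Z-yn^{-1/2}L$ has a density with respect to that of $Z$, and this density is bounded in $\mathbb L_2$ for bounded $y$. Hence both terms in (14) are $O_{\mathbb P}(s_n)$. With (11) and Lemma 1(d), this proves the first assertion and (iii).

Suppose that $\lambda$ is not $p$-exceptional. Put

$$\beta_n=n^{-1/2}\int\mathbb EG\,dL=O(s_n),\qquad\tau_n^2=\operatorname{var}(J(Z)-\beta_n\zeta).$$

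By Lemma 2 and (12), $\tau_n\asymp s_n$. Lemma 3 applies with $E=[0,1]$. Together with the density bound, it gives $\mathbb E|\Gamma(y)-\beta_n|=o(s_n)$ uniformly for bounded $y$. Thus

$$\mathcal J_n-b_n=\int H\,dZ-\beta_n\zeta+o_{\mathbb P}(s_n).$$

The main term is the terminal value of a continuous martingale. Its bracket has mean $\tau_n^2$ and, by Lemma 3, variance $o(s_n^4)$. The martingale central limit theorem gives (i).

• *Step 4.* Suppose that $p<2$ and that $\lambda$ is $p$-exceptional. We find the subsequential limits of $n^{p/2}(J(Z^B)-b_n)$, using the same $W$ for all $n$. We split the integrals over $t$ in (14) between $O=\bigcup I_j$ and $S$.

For continuous $w$ and $t\in I_j$, let $\gamma(t;w)$ be the slope of the least concave majorant of $w\circ L$ on $\bar I_j$. Put $\Psi_j(w)=\int_{I_j}|\gamma(t;w)|^pdt$.

Almost surely, the block of $t$ for $\gamma(\cdot;W)$ lies in the interior of $I_j$. Since $I_j$ is maximal, this is also the block of $t$ for $\lambda^Z$ when $n$ is large. Thus $n^{(p-1)/2}G(t)=\psi(\gamma(t;W))$ for large $n$. By Lemmas 1(c) and 2, the convergence also holds in $\mathbb L_2(O\times\Omega)$.

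The identities (8) hold for $\Psi_j$ with derivative $\psi(\gamma)$. To see this, truncate $\gamma$ at $\pm A$, use the proof of Lemma 2, and let $A\to\infty$; here $\mathbb E\Psi_j(W)<\infty$ because $p<2$. So the contribution of $O$ to $n^{p/2}$ times (14) converges in probability to

$$\sum_j\big(\Psi_j(W)-\mathbb E\Psi_j(W)\big)+\sum_j\big(\Psi_j(B)-\Psi_j(W)\big).$$

The first series converges in $\mathbb L_2$. The second converges in $\mathbb L_1$, because $|\gamma(t;B)-\gamma(t;W)|\le C|\zeta|$.

Any subsequence has a further subsequence along which $n^{(p-1)/2}\mathbb EG\,\mathbb 1_S$ converges weakly in $\mathbb L_2$ to some $\phi$, and $n^{p-1}\int_S\mathbb EH^2dL$ converges to some $\tau^2+\int_S\phi^2dL$ with $\tau\ge0$. Apply Lemma 3 with $E=S$. For each $\chi\in\mathbb L_2$, the bracket of $n^{p/2}\int_SH\,dZ+\int\chi\,dW$ converges in probability to the variance of

$$\int_S\phi\,d(W\circ L)+\tau N+\int\chi\,dW,$$

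where $N$ is standard Gaussian and independent of $W$. Hence $n^{p/2}\int_SH\,dZ$ converges stably to the sum of the first two terms. As in Step 3, the corresponding part of the $\Gamma$-term tends to $-\zeta\int_S\phi\,dL$. By (11), along this subsequence,

$$n^{p/2}(\mathcal J_n-b_n)\to\Phi+\tau N,\qquad\Phi=\sum_j\big(\Psi_j(B)-\mathbb E\Psi_j(W)\big)+\int_S\phi\,d(B\circ L).$$

• *Step 5.* We show that this limit is neither Gaussian nor constant. By convergence of types, (ii) follows.

Each $\Psi_j$ is convex in $w$. Indeed, $\int_{I_j}(\pm\gamma-a)_+$ is a maximum of affine functions of $w$, and $|x|^p$ is a mixture of the functions $(\pm x-a)_+$ with $a\ge0$. Let $\Phi_m$ be the conditional expectation of $\Phi$ given the first $m$ coordinates of $W$ in an orthonormal basis. Then $\Phi_m$ is a convex function of these coordinates.

Suppose that $\Phi+\tau N$ is Gaussian, possibly degenerate. Dividing characteristic functions shows that $\Phi$ is Gaussian too, with some variance $v\ge0$. By Jensen's inequality,

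$$\mathbb Ee^{x\Phi_m}\le e^{x\mathbb E\Phi+x^2v/2}.$$

Letting $x\to\infty$, we see that every affine minorant of $\Phi_m$ has squared gradient at most $v$. So $\mathbb E|\nabla\Phi_m|^2\le v$. Write $\pi_k$ for the projection on the $k$th Wiener chaos, and let $m\to\infty$. We obtain

$$\sum_{k\ge1}k\|\pi_k\Phi\|_2^2\le v=\sum_{k\ge1}\|\pi_k\Phi\|_2^2.$$

Thus $\Phi$ is an affine function of $W$.

Now condition on the increments of $W$ outside $L(I_1)$ and on its total increment over $L(I_1)$. The conditional law of $\Phi$ is Gaussian. But conditionally, $\Phi$ equals $\Psi_1(B)$ plus a constant, so it is bounded below and unbounded above. This is a contradiction. □

## 5. Proof of Theorem 2

• *Step 1.* We compute the variance. By (4), $n^{1/3}r(t)\to|2\lambda'(t)|^{1/3}$ almost everywhere. By Lemma 1(a), the functions $(n^{1/3}r)^\alpha$ are uniformly integrable for $\alpha<3$. This covers $\alpha=p$ and $\alpha=2p-2$.

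If $p>1$ and $\lambda'=0$ almost everywhere, then $s_n=o(n^{-(2p+1)/6})$ and $b_n=o(n^{-p/3})$, so Theorem 1 gives the result. In the remaining cases $\lambda$ is not $p$-exceptional, and we need the limit of

$$\tau_n^2=n^{-1}\int\mathbb EH^2dL-\beta_n^2\operatorname{var}\zeta.$$

Let $t\in(0,1)$ be a point where $\lambda$ and $L$ are differentiable and $\lambda'(t)<0$. In units $n^{-1/3}$ at $t$, realize $Z$ for all $n$ as a time change of one two-sided Brownian motion $w$. Then $\Lambda+Z$ converges locally uniformly to

$$x\mapsto w(L'(t)x)+\lambda'(t)x^2/2.$$

The drifts are concave and $w(x)=o(|x|)$, so the maximizers for slopes in a bounded set stay bounded. As in Lemma 2, the limit path touches its majorant at exactly two points of the block of 0. Hence the slope at 0 and the endpoints of its block converge almost surely.

It follows that $n^{(p-1)/3}G(t)$ converges almost surely, and in $\mathbb L_2$ by Lemma 2, to the analogous block average for the limit path. This limit has mean zero, since time reversal changes its sign. Conditioning on $(w(x))_{x\le0}$ and using Brownian scaling, we find

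$$n^{(p-1)/3}\mathbb EG(t)\to0,\qquad n^{2(p-1)/3}\mathbb EH(t)^2\to c_p|\lambda'L'|^{2(p-1)/3},\qquad n^{p/3}\mathbb E|e^Z(t)|^p\to c_p'|\lambda'L'|^{p/3},$$

where $c_p$ and $c_p'$ depend only on $p$. If $p>1$, these limits also hold where $\lambda'(t)=0$, by Lemma 2 and (6). Uniform integrability now gives

$$n^{(2p+1)/3}\tau_n^2\to c_p\int|\lambda'L'|^{2(p-1)/3}L',\qquad n^{p/3}b_n\to c_p'\int|\lambda'L'|^{p/3}.$$

To identify the constants, take the regression model with standard Gaussian errors and $\lambda(t)=-t$. It satisfies (B1) and (B2) by Section 6.1, and Theorem 2 of [4] applies to it. Convergence of types gives $c_p=8k_p4^{2(p-1)/3}$ and $c_p'=4^{p/3}\mathbb E|X(0)|^p$.

• *Step 2.* We treat the alternative assumptions. Since (B2) was used only to compare $\mathcal J_n$ with $J(Z^B)$, it suffices to show that their difference is $o_{\mathbb P}(n^{-(2p+1)/6})$.

On $[n^{-1/3},1-n^{-1/3}]$ we have $r\le Cn^{-1/3}$, because $\lambda$ is Lipschitz. So $\omega(R_n;t)\le r(t)\,O_{\mathbb P}(n^{1/q-1/3})$ uniformly on this interval. By Lemma 4, the interval contributes $O_{\mathbb P}(n^{-p/3-\kappa(1/3-1/q)})$. This is small enough for $\kappa$ near 1, since $q>6$.

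For $t\le n^{-1/3}$ we have $h(t)\ge ct$. Summing (3) over dyadic scales gives $\|\omega(M_n;t)\|_2\le C(nt)^{-1/2}$. The same holds for $Z^B$, and near 1. Thus (10) remains true. Moreover, by (6) and truncation, both errors have $p$th moment at most $C\min\{1,(nt)^{-(p\wedge2)/2}\}$. The integral of this bound over $[0,n^{-1/3}]$ is

$$O\big(n^{-(p+1)/3}+n^{-1}\log n\big)=o(n^{-(2p+1)/6}).\qquad\square$$

## 6. Proof of the results of Section 3

### 6.1. Verification of the assumptions

We use a theorem of Sakhanenko [14]. Let $q>2$, and let $X_i$ be independent centered variables. They can be coupled with independent centered Gaussian variables $N_i$ of the same variances so that

$$\mathbb E\max_j\Big|\sum_{i\le j}(X_i-N_i)\Big|^q\le C_q\sum_i\mathbb E|X_i|^q.$$

We apply it separately at each scale of $h$. By Lemma 1(a),

$$|\{h\le\ell\}|\le C(n\ell)^{3/2}/n.\tag{15}$$

**Lemma 5.** (a) *Let $M_n^0$ be a centered cadlag process with independent increments, starting at 0. Assume that $n\operatorname{var}M_n^0(i/n)=L(i/n)$ for all $i$, and that*

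$$\mathbb E\big[n\operatorname{osc}(M_n^0;[(i-1)/n,i/n])\big]^q\le C$$

*for some $q>6$. Then there is a coupling for which $R=M_n^0-Z$ and $R(1)L$ both satisfy* (1).

(b) *A process $R'$ satisfies* (1) *if $\mathbb E[n\operatorname{osc}(R';I)]^m\le C_m(1+\sqrt n|I|)^{m/2}$ for all $m\ge2$ and all intervals $I$.*

*Proof.* (a) For $k\ge0$, put the cell $((i-1)/n,i/n]$ in class $k$ if $2^{k-1}<1\vee nh(i/n)\le2^k$. By (15), class $k$ has at most $C2^{3k/2}$ cells. Apply Sakhanenko's theorem to the increments over these cells, independently for each $k$. Complete $Z$ inside the cells by independent Brownian bridges.

Let $R^{(k)}$ accumulate the increments of $R$ over the cells of class $k$. Then $\mathbb E(n\|R^{(k)}\|_\infty)^q\le C2^{3k/2}$. For $3/(2q)<\alpha<1/4$, a union bound gives

$$\sup_k2^{-k\alpha}n\|R^{(k)}\|_\infty=O_{\mathbb P}(1).$$

If $\ell\ge h(t)$, the interval $[t-\ell,t+\ell]$ meets only classes with $2^k\le Cn\ell$. The oscillation of $R$ on it is therefore at most $O_{\mathbb P}(1)(n\ell)^\alpha/n$, uniformly in $t$ and $\ell$. This is (1) with $\theta=1-2\alpha$. The claim for $R(1)L$ follows from $R(1)=O_{\mathbb P}(n^{\alpha-1})$ and $r^2\ge1/n$.

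(b) For $\ell=2^k/n$, (15) shows that at most $C2^{k/2}$ intervals of the grid of mesh $\ell$ meet $\{h\le\ell\}$. Enlarge each of them threefold, and apply Markov's inequality with a large $m$ and a union bound. Uniformly in $t$ and $h(t)\le\ell\le1$, we get

$$n\operatorname{osc}(R';[t-\ell,t+\ell])\le O_{\mathbb P}(1)\,(n\ell)^{1/20}(1+n^{1/4}\ell^{1/2}).$$

Hence $\omega(R';t)\le O_{\mathbb P}(1)\,r(t)\,(r(t)^{9/10}+n^{-1/5})$, which gives (1) with $\theta=3/5$. □

A process that is uniformly $O_{\mathbb P}(1/n)$ also satisfies (1), since $1/(nh)=r^2$. We now check (B2) in each model.

*Random censorship.* Generate the censoring times first. Let $\mathcal P$ be an independent Poisson process on $[0,1]\times(0,\infty)$ with intensity $\lambda(t)\,dt\,dx$, and let $\tilde{\mathcal P}$ be its compensated version. Write $A_n(t)$ for the number at risk at time $t$. At each point $(t,x)$ of $\mathcal P$ with $x\le A_n(t)$, let the $\lceil x\rceil$th subject at risk fail. This reproduces the model on $[0,1]$.

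For a positive predictable process $A$, put

$$M^A(t)=\int_0^t\!\!\int\frac{\mathbb 1\{x\le A(s)\}}{A(s)}\,\tilde{\mathcal P}(ds,dx).$$

With probability tending to one, $M_n=M^{A'}$ for $A'=A_n\vee(ny/2)$. Lemma 5(a) applies to $M^{ny}$. The martingale $n(M^{A'}-M^{ny})$ has bounded jumps, and its predictable bracket has density

$$n^2\lambda\,|1/A'-1/(ny)|\le C|A_n-ny|.$$

Since $A_n(t)$ is binomial with mean $ny(t)$, the Burkholder–Rosenthal inequality shows that Lemma 5(b) applies to $M^{A'}-M^{ny}$.

*Poisson process.* Lemma 5(a) applies to $M_n$ itself.

*Regression.* Multiply each error by a factor $1+O(1/n)$ so that the variances match the increments of $L$, and apply Lemma 5(a) to the partial sums divided by $n$. The rescaling and the Riemann sums of the monotone function $\lambda$ produce uniform errors of order $O_{\mathbb P}(1/n)$.

*Density.* Extend the sample to an infinite sequence $(X_i)$, and let $N$ be an independent Poisson variable with mean $n$. Lemma 5(a) applies to $M_n^0(t)=n^{-1}\sum_{i\le N}\mathbb 1\{X_i\le t\}-\Lambda(t)$. We have

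$$M_n=M_n^0-M_n^0(1)\Lambda+R'=Z^B+R-R(1)L+R',$$

where $\pm nR'$ is the centered counting process of $|N-n|$ observations. The maximal form of Rosenthal's inequality, applied conditionally on $N$, shows that Lemma 5(b) applies to $R'$.

It remains to check (B1). In each model, $\Lambda_n$ jumps in $(0,\delta/n)\cup(1-\delta/n,1)$ with probability at most $C\delta$. Off this event, (5) gives

$$\sup_{0<t<1}|\hat\lambda_n(t)|\le C+\delta^{-1}\big(\omega(M_n;0)+\omega(M_n;1)\big),$$

which is $O_{\mathbb P}(1)$ by (B2).

### 6.2. Necessity for $p>2$

Let $\lambda$ be $p$-exceptional with $p>2$. By Theorem 1 and (10), the sequences $n(\mathcal J_n-b_n)$ and $n(\mathcal J_n^\eta-b_n)$ are tight. We show that every subsequential limit of the first has a right tail heavier than that of any Gaussian law. By convergence of types, this completes the proof of Theorem 3.

We use two deterministic inequalities. First, superadditivity of $x^p$ and Jensen's inequality give, for $0<x<1$,

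$$\mathcal J_n-\mathcal J_n^\eta\ge\int_0^x(\hat\lambda_n-\lambda(0)-\eta)_+^p\ge x\,\big(\Lambda_n(x)/x-\lambda(0)-\eta\big)_+^p.\tag{16}$$

Second, let a tilde refer to a modified sample, and put $\Lambda_n^*(a)=\sup_u\{\Lambda_n(u)-au\}$. Then

$$|\tilde{\mathcal J}_n^\eta-\mathcal J_n^\eta|\le C\sup_{a^-\le a\le\lambda(0)+\eta}|\tilde\Lambda_n^*(a)-\Lambda_n^*(a)|,\tag{17}$$

with $C$ independent of $\eta$. To see this, note that the truncated estimator has primitive $t\mapsto\inf_a\{at+\Lambda_n^*(a)\}$, with $a$ in the same range. Since $\psi$ is locally Lipschitz, the difference of the two errors is the integral of the difference of the two truncated estimators against a function with supremum and total variation at most $C$. Integration by parts gives (17).

*Censorship, Poisson and density models.* Take $\eta=1$, and let $N$ be the number of uncensored observations in $(0,\delta/n]$. In the Poisson model, add an independent point with density proportional to $\lambda$ on this interval. In the other two models, replace a uniformly chosen observation by an independent one conditioned to be counted by $N$. The modified sample has density $N/\mathbb EN$ with respect to the original law.

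With probability tending to one, $\Lambda_n$ changes by at most $C/n$. Also $\tilde\Lambda_n(\delta/n)\ge1/n$. By (16), (17) and tightness,

$$\mathbb P\big(n(\tilde{\mathcal J}_n-b_n)\ge\delta^{1-p}/4\big)\ge1/2$$

for small $\delta$ and large $n$. Since $\mathbb EN\asymp\delta$ and $\mathbb EN^2\le C\delta$, the Cauchy–Schwarz inequality yields

$$\liminf_n\mathbb P\big(n(\mathcal J_n-b_n)\ge\delta^{1-p}/4\big)\ge c\delta.$$

Every subsequential limit therefore has at least a polynomial tail.

*Regression model.* The moment assumptions provide $c_0>0$ such that $\mathbb P(\varepsilon_{i,n}>c_0)\ge c_0$ for all $i$ and $n$. Replace the first $k$ errors by independent copies conditioned to exceed $c_0$. For $\eta<c_0/4$ and large $n$, (16) with $x=k/n$ gives

$$n(\tilde{\mathcal J}_n-\tilde{\mathcal J}_n^\eta)\ge k(c_0/2)^p.$$

Add a constant to $\tilde\Lambda_n$ so that it agrees with $\Lambda_n$ on $[k/n,1]$; this does not change the estimator. For $a\le\lambda(0)+\eta$, each of $\Lambda_n^*(a)$ and $\tilde\Lambda_n^*(a)$ exceeds their common supremum over $[k/n,1]$ by at most

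$$n^{-1}\Big(C+2\eta k+\max_{j\le k}\Big|\sum_{j<i\le k}\varepsilon_{i,n}\Big|\Big)$$

when $n$ is large. By (17),

$$n|\tilde{\mathcal J}_n^\eta-\mathcal J_n^\eta|\le C\eta k+O_{\mathbb P}(\sqrt k).$$

Fix $\eta$ small enough. Then $n(\tilde{\mathcal J}_n-b_n)\ge ck$ with probability at least $1/2$, for every large $k$ and all sufficiently large $n$. The conditioning event has probability at least $c_0^k$, so

$$\liminf_n\mathbb P\big(n(\mathcal J_n-b_n)\ge ck\big)\ge c_0^k/2.$$

Every subsequential limit therefore has at least an exponential tail. □

## References

[1] Avram, F. and Bertsimas, D. (1993). On central limit theorems in geometrical probability. *Ann. Appl. Probab.* **3** 1033–1046.

[2] Cator, E. (2011). Adaptivity and optimality of the monotone least-squares estimator. *Bernoulli* **17** 714–735.

[3] Durot, C. (2002). Sharp asymptotics for isotonic regression. *Probab. Theory Related Fields* **122** 222–240.

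[4] Durot, C. (2007). On the $\mathbb L_p$-error of monotonicity constrained estimators. *Ann. Statist.* **35** 1080–1104.

[5] Durot, C. and Lopuhaä, H. P. (2018). Limit theory in monotone function estimation. *Statist. Sci.* **33** 547–567.

[6] Durot, C. and Musta, E. (2019). On the $L_p$-error of the Grenander-type estimator in the Cox model. arXiv:1907.06933.

[7] Goldstein, L., Nourdin, I. and Peccati, G. (2014). Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. arXiv:1411.6265.

[8] Groeneboom, P., Hooghiemstra, G. and Lopuhaä, H. P. (1999). Asymptotic normality of the $L_1$ error of the Grenander estimator. *Ann. Statist.* **27** 1316–1347.

[9] Groeneboom, P. and Pyke, R. (1983). Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. *Ann. Probab.* **11** 328–345.

[10] Han, Q., Sen, B. and Shen, Y. (2020). High dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints. arXiv:2010.03145.

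[11] Kulikov, V. N. and Lopuhaä, H. P. (2005). Asymptotic normality of the $L_k$-error of the Grenander estimator. *Ann. Statist.* **33** 2228–2255.

[12] Lopuhaä, H. P. and Musta, E. (2016). A central limit theorem for the Hellinger loss of Grenander type estimators. arXiv:1612.06647.

[13] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[14] Sakhanenko, A. I. (1985). Estimates in an invariance principle. *Trudy Inst. Mat. (Novosibirsk)* **5** 27–44.
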